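\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Genus Asymptotics for Large Group Actions]{Genus Asymptotics for Large Group Actions on Riemann Surfaces and Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how often the Hurwitz bound is attained. We prove that the number of $g\le x$ for which some compact Riemann surface of genus $g$ has $84(g-1)$ automorphisms is asymptotic to $c\,x^{1/3}/(\log x)^{\kappa}$, with the irrational exponent $\kappa=\frac12-\frac{\sqrt[3]{2}}{3}$. This is one case of a general law. For every finitely generated group, the number of integers up to $x$ that are orders of finite quotients either grows more slowly than every power of $x$, or is asymptotic to $c\,x^{1/d}(\log x)^{\beta-1}$ for a positive integer $d$ and a positive algebraic number $\beta$. The same law governs the genera of harmonic covers of trees with prescribed stabilizers.
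\end{abstract}

\maketitle

\section{Introduction}

In the paper \cite{Cor1}, S. Corry uses the harmonic morphisms of Baker and Norine \cite{BN} to define harmonic group actions on finite graphs, and he bounds their size in terms of the genus. His model is the function $N(g)$, the largest number of automorphisms of a compact Riemann surface of genus $g\ge2$. The theorems of Accola \cite{A}, Maclachlan \cite{MacL} and Hurwitz \cite{H} give
$$
8(g+1)\le N(g)\le 84(g-1),
$$
but, as Corry points out, the function itself has never been determined. For surfaces and graphs alike, the upper bound is shown to be sharp by the covering construction of Macbeath \cite{M1}. This construction yields infinitely many extremal genera, but it does not say how many there are.

In each setting the question concerns the finite quotients of one infinite group. For graphs this is the modular group \cite{Cor2}. For surfaces it is the triangle group $\Delta(2,3,7)$: we have $N(g)=84(g-1)$ exactly when $84(g-1)$ is the order of a quotient of $\Delta(2,3,7)$ (see \cite{Con}). Larsen \cite{L} proved that the series $\sum g^{-s}$ over these \emph{Hurwitz genera} has abscissa of convergence $\frac13$, so that they are roughly as frequent as the perfect cubes. We obtain an asymptotic formula.

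\begin{theorem}\label{Main}
There are positive constants $c_1$ and $c_2$ such that, as $x\to\infty$,
$$
\#\{g\le x \ | \ N(g)=84(g-1)\}\sim c_1\frac{x^{1/3}}{(\log x)^{\kappa}},\qquad \kappa=\frac12-\frac{\sqrt[3]{2}}{3}=0.0800\ldots,
$$
and
$$
\#\{g\le x \ | \ N(g)>24(g-1)\}\sim\#\{g\le x \ | \ N(g)=48(g-1)\}\sim c_2\sqrt{\frac{x}{\log x}}.
$$
\end{theorem}

We deduce this from a theorem about an arbitrary finitely generated group $\Gamma$. Let $Q_\Gamma(x)$ be the number of integers $n\le x$ such that $\Gamma$ has a quotient of order $n$.

\begin{theorem}\label{General}
Let $\Gamma$ be a finitely generated group. Then either $Q_\Gamma(x)=O(x^\varepsilon)$ for every $\varepsilon>0$, or
$$
Q_\Gamma(x)\sim c\,x^{1/d}(\log x)^{\beta-1}
$$
for a constant $c>0$, a positive integer $d$, and a positive algebraic number $\beta$.

Suppose moreover that $\Gamma$ has finite abelianization, and that $T\subset\Gamma$ is a finite set disjoint from some normal subgroup of finite index. Then the same conclusion holds, with the same $d$ and $\beta$, if we count only the indices of the normal subgroups disjoint from $T$.
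\end{theorem}

\noindent
Three comments may be helpful. First, since $\kappa>0$, the Hurwitz genera are in fact slightly rarer than the cubes. The cube root of 2 appears because the group $\PSL_2(p)$ has only about $p^3/2$ elements, and a typical Hurwitz genus involves many such groups. A general formula for $\beta$ is given in (\ref{beta}).

Second, the closest earlier result is that of Larsen \cite{L}, who found the abscissa of convergence $1/d$ for every $\Gamma$ in terms of its infinite linear images. More recently, Young \cite{Y} gave an upper bound for $Q_\Gamma(x)$ for triangle groups, and Conder, Verret and Young \cite{CVY} proved that $Q_\Gamma(x)/x$ always tends to $0$, $\frac12$ or $1$. What is new in Theorem~\ref{General} is the power of the logarithm and the existence of the leading constant. The estimates of section~\ref{Factors} are in the spirit of \cite{L}.

Third, the proof uses the classification of finite simple groups. It produces the constant $c$ as a limit, and gives neither its numerical value nor an error term.

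Section~\ref{Factors} sorts the composition factors of a finite group by their characteristic. In section~\ref{Atoms} we find the cheapest ways in which a large prime can enter a quotient of $\Gamma$, and this defines $d$ and $\beta$. Section~\ref{Factoring} writes every order as a product of these cheapest pieces and a remainder, and describes which products occur with a given remainder. Sections~\ref{Counting} and \ref{Coincidences} count the products and show that they seldom coincide, and Theorem~\ref{General} follows in section~\ref{Formula}. The last two sections apply it to graphs and to Riemann surfaces.

\section{Composition Factors of Large Characteristic}\label{Factors}

We refer to \cite{GLS} for the orders, automorphisms and Schur multipliers of the finite simple groups. Let $p\ge11$ be a prime. A finite simple group $S$ has \emph{characteristic} $p$ if it is cyclic of order $p$, or of Lie type over a field of $q=p^f$ elements. Its \emph{weight} $w$ is 1 in the first case, and $f$ times the dimension of the associated algebraic group in the second. Thus $\PSL_2(p)$ has weight 3, and the other nonabelian simple groups of characteristic $p$ have weight at least 6. The order formulas give
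\begin{equation}\label{size}
(p/2)^w\le|S|\le p^w.
\end{equation}
For a finite group $G$, let $w_p(G)$ be the sum of the weights of its composition factors of characteristic $p$.

Consider a power $M=S^e$ of a simple group of characteristic $p$. We write $|M|=\Phi(p)/z$ as follows. If $S$ is cyclic, then $\Phi(t)=t^e$ and $z=1$. Otherwise $\Phi$ is the order polynomial of the simply connected cover of $M$, with $q=t^f$, and $z$ is the order of the center of this cover. We call $\Phi$ the \emph{generic order} of $M$. It is a power of $t$ times a product of cyclotomic polynomials, and its degree is the weight $w_p(M)$. For a given weight there are finitely many choices of $e$, $f$ and the Lie type, and for each of them $z$ is a periodic function of $p$. The first lemma belongs to a circle of ideas going back to Artin \cite{Ar}.

\begin{lemma}\label{orders}
Let $\Phi$ and $\Phi'$ be generic orders of the same degree $w$.
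\begin{itemize}
\item[(i)] For a given prime $p$, the polynomial $\Phi$ determines $z$.
\item[(ii)] If $r<p$ are primes and $p$ is large in terms of $w$, then $p$ divides $\Phi'(p)$ to a higher power than it divides $\Phi(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Both claims are clear if $\Phi=t^w$, so let $\Phi$ come from a nonabelian group $S^e$.

(i) There is a unique expression $\Phi=t^n\prod_k(t^k-1)^{a_k}$ with $a_k\in\mathbb{Z}$. By the order formulas, the least $k$ with $a_k\ne0$ is $2f$, and $a_{2f}=e$. So $\Phi$ determines the order polynomial of $S$ in the variable $q$, and with it the dimension and the number of positive roots. These determine the root system, except that they do not separate $B_m$ from $C_m$, or $E_6$ from $B_6$ and $C_6$. The forms of $E_6$ are recognized by the 9th or 18th cyclotomic polynomial, and the different forms of one root system by the multiplicity of $q-1$. Finally, $B_m(q)$ and $C_m(q)$ have centers of the same order.

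(ii) We have $w=2n+\ell$, where $n$ is $ef$ times the number of positive roots and $\ell$ is $ef$ times the rank. Hence $\ell\le w/3\le n$. The same applies to $\Phi'$ unless $\Phi'=t^w$, so the $p$-part of $\Phi'(p)$ is at least $p^{w/3}$. If $\psi^a$ is the exact power of a cyclotomic polynomial dividing $\Phi$, then $\psi^a$ is the order polynomial of a torus \cite{BM}, so $a\deg\psi\le\ell$. A large prime does not divide the resultant of two distinct factors $\psi$, and so divides at most one of the numbers $\psi(r)$. Thus the $p$-part of $\Phi(r)$ is at most $(r+1)^{w/3}<p^{w/3}$.
\end{proof}

We will use the following theorem of Larsen and Pink (\cite{LP} Theorem 0.2). There is a constant $J(n)$ such that every subgroup $G$ of $\GL_n(\F_p)$ has normal subgroups $G_3\le G_2\le G_1$, where $[G:G_1]\le J(n)$, the group $G_1/G_2$ is a product of simple groups of Lie type in characteristic $p$, the group $G_2/G_3$ is abelian of order prime to $p$, and $G_3$ is a $p$-group. In particular, if $p>J(n)$ and $w_p(G)=0$, then $p\nmid|G|$. Also, if $p\nmid|G|$, then $G$ has an abelian normal subgroup of index at most $J(n)$.

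\begin{definition}
A finite group $G$ is a \emph{$p$-atom} if it has a unique minimal normal subgroup $M$, this subgroup has characteristic $p$, and $p\nmid[G:M]$. We call $M$ the \emph{socle} and $w_p(M)$ the \emph{weight} of the atom.
\end{definition}

\noindent
If the socle is nonabelian, then $G\le\Aut(M)$. If it is abelian, then $G=M\rtimes Q$, where $Q$ has order prime to $p$ and acts faithfully and irreducibly on $M$.

Say that $p$ is \emph{ordinary} for a finite group $G$ if it does not divide the order of the Schur multiplier of any composition factor. For $p\ge11$, this can fail only if $G$ has a composition factor $\PSL_n(q)$ or $\mathrm{PSU}_n(q)$ with $p\mid n$.

\begin{lemma}\label{atom}
Let $p$ be large in terms of $k$. If $p$ is ordinary for $G$ and $0<w_p(G)\le k$, then some quotient of $G$ is a $p$-atom.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $w_p$ vanishes on all proper quotients of $G$. Then every minimal normal subgroup has characteristic $p$. There is only one such subgroup $M$, since it would embed in the quotient by any other. If $M$ is nonabelian, then $[G:M]\le|\mathrm{Out}(M)|$ is bounded in terms of $k$, and we are done.

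Suppose that $M$ is abelian, with centralizer $C$. Then $p\nmid[G:C]$ by the theorem of Larsen and Pink. Each composition factor $S$ of $C/M$ has $H^1(S,\F_p)=H^2(S,\F_p)=0$, and by the Hochschild--Serre spectral sequence the same is true of $C/M$. So $C=M\times C_0$, where $C_0$ has no quotient of order $p$. Then $C_0$ is characteristic in $C$ and normal in $G$, which forces $C_0=1$.
\end{proof}

The composition factors not covered by this lemma produce few orders.

\begin{proposition}\label{sparse}
Let $k\ge1$ and $\sigma>\frac1{k+1}$, and let $p_0$ be large in terms of $k$ and $\sigma$. Given a finite group $G$, discard the composition factors of characteristic $p$ for every ordinary prime $p>p_0$ with $w_p(G)\le k$, and let $h$ be the product of the orders of the remaining factors. Then $\sum h^{-\sigma}$ converges, the sum being over the distinct integers $h$ that arise in this way.
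\end{proposition}

\begin{proof}
Fix $\sigma_0$ with $\frac1{k+1}<\sigma_0<\sigma$. The remaining factors are of three kinds. The first kind are those that are alternating, sporadic, cyclic of order at most $p_0$, or of Lie type in characteristic at most $p_0$. The sum of $|S|^{-\sigma_0}$ over all such simple groups converges, and hence so does $\prod_S(1-|S|^{-\sigma_0})^{-1}$.

The second kind have characteristic $p>p_0$ with $w_p(G)>k$. There are $O(w)$ simple groups of characteristic $p$ and weight $w$, so there are at most $C^w$ lists of them with total weight $w$, for an absolute constant $C$. For large $p_0$ the product
$$
\prod_{p>p_0}\Big(1+\sum_{w>k}C^w(p/2)^{-w\sigma_0}\Big)
$$
converges. By (\ref{size}), $\sum h_0^{-\sigma_0}$ therefore converges, where $h_0$ runs over the possible contributions to $h$ of the first two kinds.

The third kind have a characteristic $p>p_0$ that is not ordinary, with $w_p(G)\le k$. In this case $G$ has a factor $\PSL_n(q)$ or $\mathrm{PSU}_n(q)$ with $n\ge p$. That factor is of the first or second kind, so $h_0\ge2^{p(p-1)/2}$. Each such prime contributes one of boundedly many numbers. Thus a given $h_0$ leads to at most $\exp(O(\sqrt{\log h_0}))\ll h_0^{\sigma-\sigma_0}$ values of $h$, all of them multiples of $h_0$.
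\end{proof}

\section{Atoms of Least Weight}\label{Atoms}

If $\Gamma$ has infinite abelianization, then every positive integer is the order of a quotient, and Theorem~\ref{General} holds with $c=d=\beta=1$. From now on we assume that $\Gamma^{\ab}$ is finite. An \emph{atom of $\Gamma$} is a quotient of $\Gamma$ that is an atom.

\begin{definition}
Let $d$ be the least integer such that $\Gamma$ has a $p$-atom of weight $d$ for infinitely many primes $p$. If there is no such integer, set $d=\infty$.
\end{definition}

Suppose that $d=\infty$. For any $k$ and large $p_0$, Lemma~\ref{atom} shows that Proposition~\ref{sparse} discards nothing from a quotient of $\Gamma$. So $Q_\Gamma(x)=O(x^\sigma)$ for every $\sigma>0$, which is the first alternative of Theorem~\ref{General}. We therefore assume that $d<\infty$.

\begin{lemma}\label{tops}
The index of the socle is bounded among the atoms of $\Gamma$ of weight $d$.
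\end{lemma}

\begin{proof}
For a nonabelian socle $M$, the index is at most $|\mathrm{Out}(M)|$, which is bounded. Suppose that there is a sequence of atoms $M\rtimes Q$ with $M=\F_p^d$ and $|Q|\to\infty$. Each $Q$ has an abelian normal subgroup $A$ of index at most $J(d)$. Passing to a subsequence, we may assume that the preimage of $A$ is a fixed subgroup $L\lhd\Gamma$. We may also assume that the characters of $A$ on $M\otimes\overline{\F}_p$ form a fixed $\Gamma/L$-set $\Omega$, where $|\Omega|\le d$.

Evaluation of characters is a $\Gamma$-invariant homomorphism $\mathbb{Z}[\Omega]\otimes L^{\ab}\to\overline{\F}_p^{\,\times}$. The order of its image is the exponent of $A$, which is at least $|A|^{1/d}$. So the coinvariants of $\mathbb{Z}[\Omega]\otimes L^{\ab}$ form an infinite finitely generated group. Hence $\mathbb{C}[\Omega]$ and $L^{\ab}\otimes\mathbb{C}$ have a common irreducible constituent $V$. It is nontrivial because $\Gamma^{\ab}$ is finite, so $\dim V<d$. For all large primes $p\equiv1\pmod{[\Gamma:L]}$, the reduction of $V$ is a quotient of $L^{\ab}\otimes\F_p$. By Lemma~\ref{atom}, $\Gamma$ has a $p$-atom of weight less than $d$ for all these primes, a contradiction.
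\end{proof}

Thus the preimages in $\Gamma$ of the socles of the atoms of weight $d$ form a finite set $\mathcal{K}$. Say that $K\in\mathcal{K}$ \emph{supports} a pair $(p,\Phi)$ if $\Gamma$ has a chief factor $K/H$ of characteristic $p$, weight $d$ and generic order $\Phi$.

A set of primes is \emph{Frobenian} if, with finitely many exceptions, membership depends only on the Frobenius class in a fixed finite Galois extension of $\mathbb{Q}$. These sets form a Boolean algebra. By Chebotarev's theorem each has a rational density, which is positive if the set is infinite.

\begin{proposition}\label{Frob}
For fixed $K$ and $\Phi$, the set of primes $p$ such that $K$ supports $(p,\Phi)$ is Frobenian.
\end{proposition}

\begin{proof}
For $\Phi=t^d$, we ask whether the $\Gamma/K$-module $K^{\ab}\otimes\F_p$ has an irreducible quotient of dimension $d$. For large $p$ this module is semisimple. Its summands have dimensions $\chi(1)[\F_p(\chi):\F_p]$, where $\chi$ runs over the irreducible characters in $K^{\ab}\otimes\mathbb{C}$. These numbers depend only on $p$ modulo $[\Gamma:K]$.

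Now fix $e$, $f$ and a Lie type, and let $M=S^e$ be the corresponding group of characteristic $p$. We ask for a homomorphism $\Gamma\to\Aut(M)$ that maps $K$ onto $M$ and is transitive on the simple factors. Ax \cite{Ax} proved that the primes $p$ for which a given first-order sentence holds in the field $\F_p$ form a Frobenian set. So it suffices to express our condition by one such sentence for all large $p$.

The action on the Lie algebra, regarded as an $\F_p$-space, embeds $\Aut(M)$ in $\GL_d(\F_p)$. Here $S$ is the image of the $\F_q$-points of the simply connected group, and $\Aut(S)$ is the group of $\F_q$-points of the adjoint group, extended by boundedly many field and graph automorphisms. Extensions of $\F_p$ of fixed degree are described by quantifying over an irreducible polynomial. Hence $\Aut(M)$, $M$ and the simple factors of $M$ are defined by formulas independent of $p$. By the Hilbert basis theorem, the relations of $\Gamma$ amount to finitely many equations over $\mathbb{Z}$ in the images of the generators. As $K$ is finitely generated, it remains to express that the subgroup $Y$ generated by a tuple in $M$ is all of $M$.

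We claim that for large $p$ this happens exactly when
\begin{itemize}
\item[(a)] every space of $d\times d$ matrices over $\F_p$ that is invariant under conjugation by $Y$ is invariant under conjugation by $M$, and
\item[(b)] no projection of $Y$ to a simple factor of $M$ has an abelian subgroup of index at most $J(d)$.
\end{itemize}
Both conditions are clearly necessary. Both are first-order; for (b), note that a free group of finite rank has finitely many subgroups of index at most $J(d)$, each finitely generated. Suppose that they hold, and let $Y^+$ be the subgroup generated by the elements of order $p$ in $Y$. By (b), each projection of $Y$ has order divisible by $p$, so $Y^+$ projects nontrivially to every factor. By a theorem of Nori (\cite{No} Theorem A), for large $p$ a subgroup of $\GL_d(\F_p)$ generated by elements of order $p$ is determined by the span of the logarithms of all its elements of order $p$. So (a) shows that $Y^+$ is normal in $M$, and therefore $Y^+=M$.
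\end{proof}

We now fix $\sigma$ with $\frac1{d+1}<\sigma<\frac1d$, and a number $p_0$ that is large in terms of $d$ and $\sigma$ and exceeds the index of $\bigcap_{K\in\mathcal{K}}K$. We take it so large that $\Gamma$ has no $p$-atom of weight less than $d$ for $p>p_0$. A \emph{label} at a prime $p>p_0$ is a pair $\lambda=(p,\Phi)$ supported by some member of $\mathcal{K}$. By Lemma~\ref{atom}, it is equivalent to require that $\Phi$ be the generic order of the socle of a $p$-atom of $\Gamma$ of weight $d$. By Proposition~\ref{Frob}, we may enlarge $p_0$ so that the following holds.
\begin{itemize}
\item[($*$)] For each $\mathcal{K}'\subset\mathcal{K}$, the set of primes carrying a label that is supported by no member of $\mathcal{K}'$ is either empty or of positive density.
\end{itemize}

By Lemma~\ref{orders}(i), a label determines the order $F(\lambda):=\Phi(p)/z$ of the socle. Let $\delta(\Phi,z)$ be the density of the Frobenian set of primes carrying a label with given $\Phi$ and $z$, and define
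\begin{equation}\label{beta}
\beta:=\sum_{\Phi,z}\delta(\Phi,z)\,z^{1/d}.
\end{equation}
The sum is finite and there are infinitely many labels, so $\beta$ is a positive algebraic number.

\section{Factoring the Order of a Finite Quotient}\label{Factoring}

A \emph{configuration} is a finite set $\bn$ of labels at distinct primes. We put $F(\bn):=\prod_{\lambda\in\bn}F(\lambda)$, and write $\bn_{\le y}$ for the part of $\bn$ at primes $p\le y$; the notations $\bn_{<y}$ and $\bn_{>y}$ are similar. Fix a set $T$ as in Theorem~\ref{General}, possibly empty. Let $\mathcal{I}$ be the set of indices of the normal subgroups of finite index that are disjoint from $T$.

Consider a finite quotient $G=\Gamma/H$, and let $p>p_0$ be an ordinary prime with $0<w_p(G)\le d$. By Lemma~\ref{atom}, $G$ maps onto a $p$-atom. This atom must have weight $d$, so its socle accounts for all the composition factors of $G$ of characteristic $p$. We obtain a label at $p$, supported by a member of $\mathcal{K}$ that contains $H$. These labels form a configuration $\bn(H)$, and
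$$
[\Gamma:H]=h(H)\,F(\bn(H))
$$
for an integer $h(H)$ that we call the \emph{remainder}. By Proposition~\ref{sparse},
\begin{equation}\label{remainders}
\sum_{h \textrm{ a remainder}}h^{-\sigma}<\infty,\qquad\textrm{where }\sigma<1/d.
\end{equation}

Call $H$ \emph{full} if every label is supported by a member of $\mathcal{K}$ containing $H$. New labels can be added to a full subgroup at will.

\begin{lemma}\label{add}
Suppose that $H$ is full, that $w_p(\Gamma/H)=0$, and that $\lambda$ is a label at $p$. Then $\Gamma$ has a chief factor $H/H'$ of characteristic $p$ and order $F(\lambda)$.
\end{lemma}

\begin{proof}
The label comes from a chief factor $K/H_\lambda$ with $H\le K$. Since $w_p(\Gamma/H)=0$, the subgroup $H$ is not contained in $H_\lambda$. So $HH_\lambda=K$, and we take $H'=H\cap H_\lambda$.
\end{proof}

Removing labels without changing the remainder is harder. For instance, $G$ might be a central product of many groups $\mathrm{SL}_2(p)$, and then factoring out any one of them destroys the center. We will remove the labels in batches instead. The next lemma allows us to do so even if $\Gamma$ is not finitely presented.

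\begin{lemma}\label{relators}
Let $\mathcal{R}$ be a normal subgroup of a free group $\mathcal{F}$ of finite rank. Then $\mathcal{R}$ has a subgroup $\mathcal{R}_0$ of finite index with the following property. Let $E$ be a perfect central extension of a nonabelian group $S^e$ of characteristic $p>p_0$ and weight $d$. If a homomorphism $\theta:\mathcal{F}\to E$ maps $\mathcal{R}$ into the center, then $\theta(\mathcal{R}_0)=1$.
\end{lemma}

\begin{proof}
Since $\mathcal{F}$ is free, we may assume that $E$ is the universal central extension. Then $E\le\mathcal{G}(\overline{\F}_p)$, where $\mathcal{G}$ is one of the finitely many split, simply connected, semisimple group schemes of dimension $d$, and the center of $E$ lies in the center $\mathcal{Z}$ of $\mathcal{G}$. If $n$ is the order of $\mathcal{Z}$, then $p\nmid n$, and $\mathcal{Z}$ is a constant group scheme over $\mathbb{Z}[1/n,\zeta_n]$. Over this ring, the homomorphisms $\mathcal{F}\to\mathcal{G}$ mapping $\mathcal{R}$ into $\mathcal{Z}$ form a closed subscheme of a power of $\mathcal{G}$. This scheme is Noetherian, so it has finitely many connected components. The value of each element of $\mathcal{R}$ is constant on each component. Hence only finitely many subgroups occur as $\mathcal{R}\cap\ker\theta$. They have finite index in $\mathcal{R}$, and we let $\mathcal{R}_0$ be their intersection.
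\end{proof}

\begin{proposition}\label{witness}
For every $h$ there are numbers $y$ and $b$ with the following property. Suppose that $H$ is full and disjoint from $T$, with remainder $h$. Then $\bn(H)$ has a subset $\ba$ of at most $b$ labels such that $hF(\bn)\in\mathcal{I}$ for every configuration $\bn\supset\ba$ with $\bn_{\le y}=\bn(H)_{\le y}$.
\end{proposition}

\begin{proof}
Set $y=h!$ and $G=\Gamma/H$. We first locate a central product in $G$. Let $K$ be the intersection of the members of $\mathcal{K}$ that contain $H$. For each prime $p$ of $\bn(H)$, let $M_p$ be the socle of the corresponding atom. Since $[\Gamma:K]<p$, the group $K$ maps onto $M_p$. Different $M_p$ have no composition factor in common, so $K/H$ maps onto $\prod M_p$. The kernel $R$ of this map is normal in $G$, and $h=[\Gamma:K]\,|R|$.

Let $C$ be the centralizer of $R$ in $K/H$, which has index at most $y$. For $p>y$, every nontrivial quotient of $M_p$ has order greater than $y$, so $M_p\le CR/R$. The preimage of $M_p$ in $C$ is then a central extension of $M_p$ by $C\cap R$, a group of order prime to $p$. Let $E_p$ be the subgroup generated by the $p$-elements of this preimage. It is normal in $G$ and maps onto $M_p$. If $M_p$ is abelian then $E_p\cap R=1$, and otherwise $E_p$ is perfect. The commutator with an element of a different $E_{p'}$ is a homomorphism $E_p\to C\cap R$, which must be trivial. So the groups $E_p$ commute with one another.

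Let $E$ be their product, and put $Z=E\cap R$. This group is central in $E$, and is generated by the groups $E_p\cap R$. The preimage $L$ of $E$ in $\Gamma$ lies in $K$, and
$$
[\Gamma:L]=hF(\bn(H)_{\le y})/|Z|.
$$
So there are only finitely many possibilities for $L$, given $h$. For each of them we fix in advance a presentation $L=\mathcal{F}/\mathcal{R}$ on generators $x_1,\dots,x_r$, a subgroup $\mathcal{R}_0$ as in Lemma~\ref{relators}, and coset representatives $\rho_j$ for $\mathcal{R}_0$ in $\mathcal{R}$. We also fix words $w_{\gamma,i}\in\mathcal{F}$ representing $\gamma^{-1}x_i\gamma$, for $\gamma$ in a finite generating set of $\Gamma$, and words $v_\tau$ representing the elements $\tau\in T\cap L$.

Write the image of each $x_i$ in $E$ as a product $\prod_p\theta_p(x_i)$ with $\theta_p(x_i)\in E_p$. This defines homomorphisms $\theta_p:\mathcal{F}\to E_p$ whose product is the natural map $\mathcal{F}\to E$. Let $D_p$ be the vector with entries
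$$
\theta_p(\rho_j),\qquad(\gamma^{-1}\theta_p(x_i)\gamma)^{-1}\theta_p(w_{\gamma,i}),\qquad\theta_p(v_\tau),
$$
where $\tau$ is restricted to the elements of $T\cap L$ with image in $Z$. The product over $p$ of an entry of the first or second type is 1, and that of an entry of the third type lies in $Z$. As the product of the $M_p$ is direct, every entry lies in $Z$. So $D_p\in Z^m$, with $m$ bounded in terms of $h$.

Mark at most $h$ primes such that their groups $E_p\cap R$ generate $Z$. For each $\tau\in T\cap L$ with image outside $Z$, also mark a prime with $\theta_p(v_\tau)\notin Z$. Any sequence of $|Z|^m$ elements of $Z^m$ has a nonempty subsequence with product 1. Delete such subsequences of the unmarked $D_p$ for as long as possible. The set $P$ of primes that are left has at most $h+|T|+h^m$ elements, and $\prod_{p\in P}D_p$ equals the product of all the $D_p$.

Now consider $\theta=\prod_{p\in P}\theta_p$, with values in $E_P=\prod_{p\in P}E_p$. By Lemma~\ref{relators} and the entries of the first type, $\theta$ is a homomorphism on $L$. By the entries of the second type it is $\Gamma$-equivariant, so its kernel $H'$ is normal in $\Gamma$. By the entries of the third type and the marked primes, $H'$ is disjoint from $T$. We have $\theta(L)Z=E_P$, so $\theta(L)$ is normal in $E_P$, of index dividing $|Z|$. But $E_P$ is generated by elements of order prime to $|Z|$, so $\theta(L)=E_P$.

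Let $\ba$ be the part of $\bn(H)$ at the primes in $P$. Then
$$
[\Gamma:H']=[\Gamma:L]\,|Z|\,F(\ba)=hF(\bn(H)_{\le y})F(\ba).
$$
The subgroup $H'\le K$ is full, and $w_p(\Gamma/H')=0$ for every $p>\max(y,p_0)$ outside $P$. Repeated use of Lemma~\ref{add} finishes the proof.
\end{proof}

\section{Counting Configurations}\label{Counting}

Define the \emph{norm} of a label or configuration by $\|\bn\|:=F(\bn)^{1/d}$. A label at $p$ has $p/2\le\|\lambda\|\le p$, and more precisely $\|\lambda\|=z^{-1/d}p\,(1+O(1/p))$. So (\ref{beta}) and the standard forms of Chebotarev's theorem give
\begin{equation}\label{primes}
\sum_{\|\lambda\|\le X}\log\|\lambda\|\sim\beta X,\qquad\Pi(y):=\prod_{p\le y}\Big(1+\sum_{\lambda\textrm{ at }p}\frac1{\|\lambda\|}\Big)\asymp(\log y)^\beta.
\end{equation}
They also show that $\sum_\lambda\|\lambda\|^{-s}+\beta\log(s-1)$ has a finite limit as $s\to1^+$; here we use that $(z^{s/d}-z^{1/d})\log(s-1)\to0$.

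Let $W(X)$ be the number of configurations of norm at most $X$. Densities of sets of configurations will always be taken relative to $W(X)$. We estimate $W(X)$ by the method of Wirsing \cite{W}.

\begin{proposition}\label{count}
We have $W(X)\sim c_0X(\log X)^{\beta-1}$ for some $c_0>0$. If $\bu$ is a configuration at primes $p\le y$, then the set of $\bn$ with $\bn_{\le y}=\bu$ has density $\|\bu\|^{-1}\Pi(y)^{-1}$.
\end{proposition}

\begin{proof}
The Euler product shows that $\sum_{\bn}\|\bn\|^{-s}\sim C(s-1)^{-\beta}$ as $s\to1^+$, for some $C>0$. By Karamata's Tauberian theorem (see \cite{Te}),
$$
S(X):=\sum_{\|\bn\|\le X}\frac1{\|\bn\|}\sim C'(\log X)^\beta,
$$
where $C'/C$ is positive and depends only on $\beta$. Next,
\begin{equation}\label{logs}
\sum_{\|\bn\|\le X}\log\|\bn\|=\sum_{\|\bb\|\le X}\ \sum_{\|\lambda\|\le X/\|\bb\|}\log\|\lambda\|,
\end{equation}
where $\lambda$ runs over the labels at primes that do not occur in $\bb$. Dropping this restriction adds only terms with two labels at one prime, and their total is $O(\sum_{\|\bb\|\le X}(X/\|\bb\|)^{1/2})$. By (\ref{primes}), the right side of (\ref{logs}) is therefore
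$$
\sum_{\|\bb\|\le X}\frac X{\|\bb\|}\Big(\beta+O\big(\epsilon(X/\|\bb\|)\big)\Big),
$$
where $\epsilon$ is a bounded function tending to 0 at infinity. Since $S(X)-S(X/a)=o(S(X))$ for each fixed $a$, this is asymptotic to $\beta XS(X)$. Partial summation gives the first claim, with $c_0=\beta C'$.

If we omit the primes $p\le y$, the same argument applies with $C$ divided by $\Pi(y)$. Replacing $X$ by $X/\|\bu\|$ gives the second claim.
\end{proof}

Since $\log2X\ll\log(2X/a)\log2a$ for $1\le a\le X$, we obtain the uniform estimate
\begin{equation}\label{uniform}
W(X/a)\ll\frac{\log2a}{a}\,W(X)\qquad(a\ge1,\ X\ge2).
\end{equation}

A \emph{cylinder} is a set of configurations defined by a condition on $\bn_{\le y}$ for some $y$. Consider the random, possibly infinite, configuration in which the primes are independent, and each prime carries the label $\lambda$, or no label, with probability proportional to $1/\|\lambda\|$, or to 1. By Proposition~\ref{count}, the density of a cylinder is its probability in this model.

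Call a set of configurations \emph{regular} if for every $\varepsilon>0$ its symmetric difference with some cylinder has upper density less than $\varepsilon$. Finite unions and intersections of regular sets are regular. The next result is an analogue of a theorem of Erd\H{o}s, Hall and Tenenbaum on sets of multiples \cite{EHT}.

\begin{proposition}\label{multiples}
Let $\mathcal{A}$ be any family of configurations, each with at most $b$ labels. Then the set of configurations containing a member of $\mathcal{A}$ is regular.
\end{proposition}

\begin{proof}
Let $\mathcal{W}_y$ be the set of configurations that contain a member of $\mathcal{A}$, but no member with all its primes at most $y$. We must show that its upper density tends to 0 as $y\to\infty$. The corresponding events in the random model decrease to the empty set, so their probabilities $\pi_y$ tend to 0. Fix $0<\eta<1$, let $X>y$, and call a label \emph{large} if its norm exceeds $X^\eta$.

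If $\bn\in\mathcal{W}_y$ has more than $b$ large labels, then one of them can be removed without leaving $\mathcal{W}_y$. By (\ref{primes}), the number of such $\bn$ of norm at most $X$ is
$$
\ll\frac X{\eta\log X}\sum_{\bb\in\mathcal{W}_y,\ \|\bb\|\le X}\frac1{\|\bb\|}\le\frac{X}{\eta\log X}\,\Pi(2X)\,\pi_y\ll\frac{\pi_y}{\eta}\,W(X).
$$

The set $\mathcal{D}$ of configurations with at most $b$ large labels is closed under taking subsets. Arguing as in (\ref{logs}), for large $X$ we find
$$
\sum_{\bn\in\mathcal{D},\ \|\bn\|\le X}\log\|\bn\|\ll X\sum_{\bb\in\mathcal{D},\ \|\bb\|\le X}\frac1{\|\bb\|}\ll_b X(\eta\log X)^\beta\Big(1+\log\frac1\eta\Big)^b.
$$
The configurations of norm less than $\sqrt X$ are negligible. Hence the upper density of $\mathcal{W}_y$ is $\ll_b\pi_y/\eta+\eta^\beta(1+\log\frac1\eta)^b$. Choose first $\eta$ small and then $y$ large.
\end{proof}

\section{Coincidences Between Orders}\label{Coincidences}

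Different configurations may give the same integer. In this section we show that, outside a small set, such coincidences involve only bounded primes.

\begin{proposition}\label{distinct}
Given $h_1$ and $\varepsilon>0$, there are a number $y$ and a set $\mathcal{E}$ of upper density less than $\varepsilon$ with the following property. If $\bn,\bn'\notin\mathcal{E}$ and $hF(\bn)=h'F(\bn')$ for positive integers $h,h'\le h_1$, then $\bn_{>y}=\bn'_{>y}$.
\end{proposition}

\begin{proof}
Let $\Psi$ be the product of the generic orders of degree $d$, and let $D$ be a positive integer depending on $h_1$, to be chosen below. Call a configuration $\ba$ \emph{bad} in either of two cases:
\begin{itemize}
\item[(a)] it consists of labels at two primes $r<r'$, and $\Psi(r)$ and $\Psi(r')$ have a common prime factor $p>r'$;
\item[(b)] it consists of a label at a prime $p$ and a configuration $\bb$ at smaller primes, and $\psi(p)$ divides $DF(\bb)$ for some irreducible factor $\psi$ of $\Psi$.
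\end{itemize}
We claim that
\begin{equation}\label{bad}
\sum_{\ba\textrm{ bad}}\frac{\log2\|\ba\|}{\|\ba\|}<\infty.
\end{equation}
In case (a), the number $\Psi(r)$ has boundedly many prime factors $p>r$, and $\Psi$ has boundedly many roots modulo each of them. So $r$ leaves boundedly many choices for $r'$, and the contribution is $\ll\sum_rr^{-2}\log r$.

In case (b), consider the primes $P<p\le2P$, where $P$ is a large power of 2. For each fixed $A\ge1$, the Euler product and Mertens' estimates give
$$
\sum_{\bb\textrm{ at primes}\le2P}\|\bb\|^{-1+A/\log P}\ll_A(\log P)^{C},
$$
with $C$ independent of $A$. Also $\log2\|\ba\|\ll\|\bb\|^{1/\log P}\log P$. Put $u=(\log\log P)/4d$. The terms with $\|\bb\|>P^u$ contribute $\ll_Ae^{-(A-1)u}(\log P)^{C+1}$, which is $\ll(\log P)^{-2}$ for a suitable $A$. If $\|\bb\|\le P^u$, then $DF(\bb)\le DP^{(\log\log P)/4}$. A large integer $n$ has at most $\exp(\log n/\log\log n)$ divisors, so $DF(\bb)$ has $O(P^{1/2})$ divisors. This leaves $O(P^{1/2})$ choices for $p$, and these terms contribute $\ll P^{-1/2}(\log P)^{C+1}$. Summing over $P$ proves (\ref{bad}).

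Let $\mathcal{E}$ be the set of configurations with a bad subset of norm greater than $Y$. By (\ref{uniform}) and (\ref{bad}), its upper density is less than $\varepsilon$ for large $Y$. Suppose that $hF(\bn)=h'F(\bn')$ with $\bn\ne\bn'$ outside $\mathcal{E}$, and let $p$ be the largest prime at which they differ. Then $hF(\bn_{\le p})=h'F(\bn'_{\le p})$. We must bound $p$, and we may assume that it is large in terms of $h_1$ and $d$.

First suppose that only one of the two, say $\bn'$, has a label at $p$. By Lemma~\ref{orders}(ii), no single label of $\bn_{<p}$ supplies the necessary power of $p$. So $p$ divides $\Psi(r)$ and $\Psi(r')$ for two primes $r<r'<p$ of $\bn$. Their labels form a bad set, so $r\le2Y$, and $p\le\Psi(r)$ is bounded.

Now suppose that both have labels at $p$, of orders $\Phi(p)/z$ and $\Phi'(p)/z'$. The polynomials $\Phi\ne\Phi'$ are monic of the same degree, so after cancelling their common factors we are left with coprime nonconstant polynomials $\Phi_1$ and $\Phi_1'$. If $\psi$ is an irreducible factor of $\Phi_1'$, then $\psi(p)$ divides $hz'\Phi_1(p)F(\bn_{<p})$. The greatest common divisor of $\psi(p)$ and $\Phi_1(p)$ divides the resultant of $\psi$ and $\Phi_1$. We choose $D$ to be a common multiple of the finitely many possible numbers $hz'\,\mathrm{Res}(\psi,\Phi_1)$. Then $\bn_{\le p}$ is bad, and $p\le2Y$.
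\end{proof}

\section{The Asymptotic Formula}\label{Formula}

Let $I(x)$ be the number of elements of $\mathcal{I}$ up to $x$, and put $X=x^{1/d}$. For $T=\emptyset$ we have $I(x)=Q_\Gamma(x)$. In view of Proposition~\ref{count}, the following result completes the proof of Theorem~\ref{General}.

\begin{proposition}
The ratio $I(x)/W(X)$ tends to a finite positive limit.
\end{proposition}

\begin{proof}
Given $h$, take $y$ and $b$ from Proposition~\ref{witness}. Let $\mathcal{U}_h$ be the set of configurations $\bn$ having a subset $\ba$ of at most $b$ labels such that $hF(\bn')\in\mathcal{I}$ for all $\bn'\supset\ba$ with $\bn'_{\le y}=\bn_{\le y}$. Then $hF(\mathcal{U}_h)\subset\mathcal{I}$. Moreover, $\bn(H)\in\mathcal{U}_h$ whenever $H$ is full and disjoint from $T$, with remainder $h$. Applying Proposition~\ref{multiples} for each of the finitely many values of $\bn_{\le y}$ shows that $\mathcal{U}_h$ is regular.

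If $H$ is not full, then by ($*$) the configuration $\bn(H)$ avoids one of finitely many fixed sets of labels, each with $\sum1/\|\lambda\|=\infty$. The configurations that do so lie in cylinders of arbitrarily small probability, so they have density zero.

Fix $\varepsilon>0$. By (\ref{remainders}) and (\ref{uniform}), we can choose $h_1$ so that the subgroups with remainder greater than $h_1$ account for at most
$$
\sum_{\textrm{remainders }h>h_1}W(X/h^{1/d})\le\varepsilon W(X)
$$
indices up to $x$. For each $h\le h_1$, choose a cylinder $\mathcal{C}_h$ that differs from $\mathcal{U}_h$ by a set of upper density less than $\varepsilon/h_1$. Up to an error of $(2\varepsilon+o(1))W(X)$, the number $I(x)$ then counts the integers up to $x$ in $\bigcup_{h\le h_1}hF(\mathcal{C}_h)$.

Apply Proposition~\ref{distinct} to $h_1$ and $\varepsilon/h_1$. Enlarge the resulting $y$ so that each $\mathcal{C}_h$ is defined by a condition on $\bn_{\le y}$. Let $\mathcal{V}$ be the finite set of integers $hF(\bu)$, where $h\le h_1$ and $\bu\in\mathcal{C}_h$ has all its primes at most $y$. For each $v\in\mathcal{V}$, fix one such representation $(h_v,\bu_v)$. The union above consists of the numbers $vF(\bb)$, where $v\in\mathcal{V}$ and $\bb$ has all its primes greater than $y$.

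By Proposition~\ref{count}, the number of pairs $(v,\bb)$ with $vF(\bb)\le x$ is $(c_\varepsilon+o(1))W(X)$ for a constant $c_\varepsilon$. At most $(\varepsilon+o(1))W(X)$ of these pairs have $\bu_v\cup\bb\in\mathcal{E}$, and the others give distinct integers. Hence $|I(x)/W(X)-c_\varepsilon|\le3\varepsilon+o(1)$. As $\varepsilon$ is arbitrary, the ratio converges.

It remains to show that the limit is positive. Intersecting a normal subgroup of finite index disjoint from $T$ with all the members of $\mathcal{K}$ gives a full subgroup $H$. By Lemma~\ref{add}, we have $[\Gamma:H]F(\bn)\in\mathcal{I}$ whenever all the primes of $\bn$ exceed $[\Gamma:H]$. These $\bn$ form a cylinder of positive density. Apply Proposition~\ref{distinct} with $h_1=1$ and with $\varepsilon$ equal to half this density. Outside $\mathcal{E}$ the function $F$ takes each value a bounded number of times, so $I(x)\gg W(X)$.
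\end{proof}

Note that $d<\infty$ whenever a normal subgroup $L$ of finite index in $\Gamma$ has infinite abelianization, say of rank $r$. Indeed, Macbeath's construction then gives quotients of order $[\Gamma:L]m^r$ for all $m$. This covers all the groups in the next two sections.

\section{Genera of Harmonic Group Actions}\label{Harmonic}

By \cite{Cor1} Proposition 2.5, a group $G$ of automorphisms of a finite connected graph acts harmonically if and only if directed edges have trivial stabilizers and every vertex has a neighbor outside its own orbit. Let $I_1,\dots,I_s$ be nontrivial finite groups. Say that a harmonic action has \emph{type} $(I_1,\dots,I_s)$ if no edge joins two vertices of the same orbit, the quotient is a tree, and there are $s$ branch points, with stabilizers isomorphic to $I_1,\dots,I_s$. The Riemann-Hurwitz formula of \cite{BN,Cor1} then reads
$$
g-1=\mu|G|,\qquad\mu:=-1+\sum_{j=1}^s\Big(1-\frac1{|I_j|}\Big).
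$$

\begin{proposition}
If $\mu>0$, then the number of $g\le x$ such that some graph of genus $g$ has a harmonic action of type $(I_1,\dots,I_s)$ is asymptotic to $c\,x^{1/d}(\log x)^{\beta-1}$. Here $c>0$, and $d$ and $\beta$ are the invariants of the free product $\Gamma=I_1*\dots*I_s$.
\end{proposition}

\begin{proof}
By Bass--Serre theory \cite{Se}, the lifts to the universal cover of an action of this type form a group isomorphic to $\Gamma$. So $G$ is a quotient of $\Gamma$ in which each $I_j$ embeds. Conversely, given such a quotient, take the vertex set $G\sqcup G/I_1\sqcup\dots\sqcup G/I_s$ and join each $\gamma\in G$ to the cosets $\gamma I_j$. This graph is connected, and left multiplication is a harmonic action of the required type. Now apply Theorem~\ref{General}, with $T$ the set of nonidentity elements of the groups $I_j$.
\end{proof}

\begin{example}
Take the type $(A_5,A_5)$. The group $A_5*A_5$ is perfect, so an atom with abelian socle gives a nontrivial representation of $A_5$ over $\F_p$. There is none of dimension less than 3, and there is one of dimension 3 exactly when $p\equiv\pm1\pmod5$. For exactly the same primes, $\PSL_2(p)$ contains $A_5$. In both $\F_p^3\rtimes A_5$ and $\PSL_2(p)$, the subgroup $A_5$ is maximal and not normal, so two of its conjugates generate. Thus $d=3$ and $\beta=\frac12+\frac12\sqrt[3]2$. The number of genera up to $x$ is asymptotic to $c\,x^{1/3}(\log x)^{0.1299\ldots}$, and these genera are more frequent than the cubes.
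\end{example}

\section{Frequency of the Hurwitz Bound}\label{Hurwitz}

Let $\Delta(k,l,m)=\left<\gamma_1,\gamma_2,\gamma_3 \ | \ \gamma_1^k=\gamma_2^l=\gamma_3^m=\gamma_1\gamma_2\gamma_3=1\right>$. By uniformization and the classical Riemann-Hurwitz formula, the groups of order greater than $24(g-1)$ acting on surfaces of genus $g\ge2$ are the finite quotients, with torsion-free kernel, of six triangle groups:
$$
\begin{array}{c|cccccc}
(k,l,m)&(2,3,7)&(2,3,8)&(2,4,5)&(2,3,9)&(2,3,10)&(2,3,11)\\ \hline
|G|/(g-1)&84&48&40&36&30&132/5
\end{array}
$$
A kernel is torsion-free exactly when it is disjoint from the finite set $T$ of nontrivial powers of the $\gamma_i$. So Theorem~\ref{General} applies to each column, and we only need to find the atoms of least weight. Throughout this section $p$ is a large prime.

\begin{proposition}\label{237}
The group $\Delta(2,3,7)$ has $d=3$ and $\beta=\frac12+\frac13\sqrt[3]2$.
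\end{proposition}

\begin{proof}
This group is perfect, and its nontrivial finite quotients have order divisible by 7. An atom of weight at most 3 with nonabelian socle must therefore be $\PSL_2(p)$. By a theorem of Macbeath \cite{M2}, this is a quotient of $\Delta(2,3,7)$ exactly when $p\equiv\pm1\pmod7$. These labels have $\Phi=t(t^2-1)$ and $z=2$, and their density is $\frac13$.

Next let $\F_p^k\rtimes Q$ be an atom with $k\le3$. Then $Q$ is nontrivial and perfect. Its order is prime to $p$, so its representation lifts to $\GL_k(\mathbb{C})$. The nontrivial finite perfect subgroups of $\GL_3(\mathbb{C})$ are $A_5$, $\mathrm{SL}_2(5)$, the triple cover of $A_6$, and $\PSL_2(7)$ (see \cite{B}). Only the last has order divisible by 7, so $Q=\PSL_2(7)$ and $k=3$. The two characters of degree 3 have field of values $\mathbb{Q}(\sqrt{-7})$, so they are realized over $\F_p$ exactly when $p\equiv1,2,4\pmod7$.

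Conversely, the first homology of Klein's quartic affords the sum of these two characters. For the primes just listed, its reduction modulo $p$ has a quotient of dimension 3, and this gives the well-known Hurwitz groups of order $168p^3$ (see \cite{Coh}). These labels have $\Phi=t^3$ and $z=1$, and their density is $\frac12$. The result follows from (\ref{beta}).
\end{proof}

\begin{proposition}\label{238}
The group $\Delta(2,3,8)$ has $d=2$ and $\beta=\frac12$. The other five groups in the table have $d\ge3$.
\end{proposition}

\begin{proof}
An atom of weight at most 2 has the form $M\rtimes Q$ with $M$ abelian. In this group, an element of order prime to $p$ that centralizes $M$ is trivial. In each of the six abelianizations one of the $\gamma_i$ is trivial. If $Q$ were abelian, this generator would be trivial in the atom, which would then be cyclic of order prime to $p$. So $Q$ is nonabelian, $M=\F_p^2$, and no $\gamma_i$ acts as a scalar.

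In particular $\gamma_1$ has determinant $-1$. This excludes $(2,3,7)$, $(2,3,9)$ and $(2,3,11)$, whose abelianizations have odd order. In the other three cases the abelianization has order 2, and the second generator $\gamma$ of even order also has determinant $-1$. Let its eigenvalues be $\zeta$ and $-\zeta^{-1}$. Then $\zeta^2\ne-1$, because $\gamma$ is not a scalar. Also $\zeta^2\ne1$, since otherwise the atom would be dihedral of order at most 10. This excludes $(2,4,5)$.

For $(2,3,10)$, the image of $\gamma$ in $\mathrm{PGL}_2(p)$ has order 10. A subgroup of order prime to $p$ containing such an element is cyclic or dihedral. But a cyclic or dihedral group generated by elements of orders 2 and 3 has order 6, so this case is excluded as well.

For $(2,3,8)$, the eigenvalue $\zeta$ has order 8, and the trace $\zeta-\zeta^{-1}$ is a square root of $-2$ in $\F_p$. Hence $p\equiv1,3\pmod8$. Conversely, the quotient $\GL_2(3)$ acts on the Bolza surface of genus 2. The first homology of this surface affords two irreducible characters of degree 2, with field of values $\mathbb{Q}(\sqrt{-2})$. So every such prime carries the label $(p,t^2)$, and $\beta=\frac12$.
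\end{proof}

Proposition~\ref{237} and Theorem~\ref{General} give the first formula of Theorem~\ref{Main}, with $\kappa=1-\beta$. By Proposition~\ref{238}, the number of $g\le x$ admitting an action of order $48(g-1)$ is asymptotic to $c_2\sqrt{x/\log x}$, while the other five columns of the table account for only $O(x^{1/3+\varepsilon})$ genera. This gives the second formula, and Theorem~\ref{Main} is proved.

\end{document}
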